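\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cf}{{\rm cf}}
\newcommand{\rest}{{\restriction}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\fin}[1]{\hfill$\square_{\rm #1}$\par}

\title{Luzin-type sequences and separated sets\\ in spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kania and Kochanek asked whether, for every non-metrizable compact space $K$,
the unit sphere of the real Banach space $C(K)$ contains $w(K)$ functions at
mutual distances greater than $1$. C\'uth, Kurka and Vejnar proved this for
$w(K)\le 2^{\aleph_0}$. We prove in ZFC that the answer is negative. For
arbitrarily large regular $\lambda$ there is a compact $K$ of weight $\lambda$
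such that among any $\lambda$ members of the unit ball of $C(K)$, two are at
distance at most $1$. Moreover, $C(K)$ has no equilateral set of cardinality
$\lambda$. The construction uses Shelah's pcf substitute for Luzin sets.

Under GCH there is an example of weight $\aleph_2$, so the bound of C\'uth,
Kurka and Vejnar cannot be raised. Consistently, the weight is as large as we
like while all the separated sets have cardinality at most $\aleph_1$.
\end{abstract}

\centerline{\Large\bf Annotated Content}

\head{\S0. Introduction}

\head{\S1. Sequences with prescribed splitting}

[We label the levels of a tree by real numbers and define when a sequence of
branches is $\lambda$-splitting (1.2). It is enough that each branch escapes
the predictions made from the earlier ones (1.4).]

\head{\S2. From a sequence to a space $C(K)$}

[To each branch we attach a function which oscillates along it. Near the branch,
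every member of the generated algebra is a continuous function of this one
(2.3). This lets us compute distances exactly (2.4), and gives the required
space (2.5).]

\head{\S3. Existence in ZFC}

[At a strong limit $\mu$ of large enough cofinality, one branch escapes any
fewer than $2^\mu$ predictions (3.2). So there is a $\cf(2^\mu)$-splitting
sequence, and the question is answered (3.4).]

\head{\S4. Smaller weights and larger gaps}

[We get weight $\cc^+$ from instances of GCH (4.1) and a large gap by forcing
(4.2). We end with two questions.]

\setcounter{section}{-1}
\section{Introduction}

A subset of a Banach space is {\em $(1+)$-separated} if any two of its points
are at distance $>1$. It is {\em equilateral} if all these distances are equal.
By a theorem of Kottman \cite{Kt}, the unit sphere of every
infinite-dimensional Banach space has an infinite $(1+)$-separated subset. Such
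a subset cannot be larger than the density of the space, and for $C(K)$ with $K$
infinite the density is the weight $w(K)$. We deal with the following question
of Kania and Kochanek \cite{KK}, which is the subject of \cite{CKV}.

\head{0.1 Question}. Let $K$ be a non-metrizable compact Hausdorff space. Must
the unit sphere of $C(K)$ have a $(1+)$-separated subset of cardinality $w(K)$?

\head{Notation}:
\smallskip

1. Scalars are real, compact spaces are Hausdorff, and $\cc=2^{\aleph_0}$.
\smallskip

2. For distinct sequences $x,y$ of the same length,
$\Delta(x,y)=\min\{i:x(i)\ne y(i)\}$.
\smallskip

3. For a Banach space $X$, let $\otimes_\lambda(X)$ be the conjunction of:
\begin{enumerate}
\item[(a)] the closed unit ball of $X$ has no $(1+)$-separated subset of
cardinality $\lambda$,
\item[(b)] $X$ has no equilateral subset of cardinality $\lambda$.
\end{enumerate}

\head{0.2 Theorem}. {\it 1) Let $\mu$ be a strong limit singular cardinal with
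$\cf(\mu)\ge\cc$ (e.g.\ $\mu=\beth_{\cc^+}$), and let $\lambda=\cf(2^\mu)$. Then
$\otimes_\lambda(C(K))$ holds for some compact $K$ of weight $\lambda$. So the
answer to 0.1 is negative in ZFC.

2) If $\kappa=\kappa^{<\kappa}>\aleph_0$ and $2^\kappa=\kappa^+$, the same holds
for $\lambda=\kappa^+$. Under GCH it holds for $\lambda=\mu^+$ whenever
$\cf(\mu)>\aleph_0$, in particular for $\lambda=\cc^+=\aleph_2$.

3) Assume CH and let $\Lambda\ge\aleph_2$ be a cardinal. In some forcing
extension with the same cardinals and reals, $\otimes_{\aleph_2}(C(K))$ holds
for some compact $K$ of weight $\Lambda$.}

\head{Main point}: Suppose $f$ takes both values $\pm1$ on a set on which $g$ is
constant. Then $\|f-g\|\le1$ forces this constant to be exactly $0$. So we have
to find, in an arbitrary large family of functions, a pair which satisfies exact
equations; approximation is not enough. We work on a tree of uncountable height,
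where uniform limits of locally constant functions are still locally constant.
The equations then become demands on the levels at which finitely many pairs of
branches split, and we must be able to meet these demands independently of each
other.

The branches come from the main idea of Shelah \cite{Sh620}. He builds, in a
product of regular cardinals, sequences which behave like Luzin sets: their
members eventually leave any given sequence of small sets. In
\cite[9.1, 10.1]{Sh620} the small sets may depend on finitely many earlier
members, and pcf theory takes the place of $2^\mu=\mu^+$. Claims 3.2 and 3.3
below are a special case of that argument, and we include their proofs. What is
new is the use made of them in \S1 and \S2. Apart from textbook facts, the only
result we use without proof is the pcf theorem 3.1.

\medskip
\centerline{* * *}
\medskip

We now describe the earlier work. Kania and Kochanek \cite{KK} proved that for
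non-metrizable $K$ the sphere of $C(K)$ has an uncountable $(1+)$-separated
subset. C\'uth, Kurka and Vejnar \cite{CKV} answered 0.1 positively for
$w(K)\le\cc$, and for several classes of compact spaces of arbitrary weight. By
0.2(2), $\cc$ cannot be replaced by $\cc^+$ in their theorem. By 0.2(3), the
uncountable set of \cite{KK} may be the largest there is, even when $w(K)$ is
far above $\cc$.

Equilateral sets in $C(K)$ were studied by Mercourakis and Vassiliadis
\cite{MV}. Koszmider \cite{Ko1} proved that the existence of a non-separable
$C(K)$ with no uncountable equilateral set is independent of ZFC. Outside the
class of $C(K)$ spaces there are ZFC examples: non-separable spaces with no
uncountable $(1+)$-separated set in the sphere (Koszmider \cite{Ko2}), and with
no infinite equilateral set (Koszmider and Wark \cite{KW}).

The closest construction to ours is the one forced in \cite{Ko1}. It uses
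Fedorchuk's method of resolutions (see \cite{Wa}) to replace points by arcs. We
take from it the use of arcs, and the idea of prescribing the value which the
function attached to one point takes near another point. The example of
\cite{Ko1} does have an uncountable $(1+)$-separated set in its sphere, by
\cite{KK}.

\section{Sequences with prescribed splitting}

\head{1.1 Hypothesis} (for \S1 and \S2).
\begin{enumerate}
\item[(a)] $\kappa=\cf(\kappa)\ge\cc$ and $\mu=\mu^{<\kappa}\ge\kappa$.
\item[(b)] $T={}^{\kappa>}\mu$ and $B={}^\kappa\mu$, so $|T|=\mu$. For
$\nu\in T$ let $[\nu]=\{x\in B:x\mbox{ extends }\nu\}$.
\item[(c)] $t:\kappa\to[0,1]$ takes every value on an unbounded subset of
$\kappa$. (There is such a $t$ as $\kappa\ge\cc$.)
\item[(d)] $\mu<\lambda=\cf(\lambda)\le\Lambda$, where $\Lambda$ is a cardinal.
\end{enumerate}

\head{1.2 Definition}. {\it A sequence
$\bar\eta=\lan\eta_\alpha:\alpha<\Lambda\ran$ of distinct members of $B$ is
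$\lambda$-splitting if the following holds. Suppose that
\begin{enumerate}
\item[(a)] $1\le n<\omega$ and $s_0,\ldots,s_{n-1}\in[0,1]$,
\item[(b)] $\alpha(\xi,0)<\cdots<\alpha(\xi,n-1)<\Lambda$ for $\xi<\lambda$,
\item[(c)] the sets $\{\alpha(\xi,\ell):\ell<n\}$, for $\xi<\lambda$, are
pairwise disjoint.
\end{enumerate}
Then for some $\xi\ne\zeta$ we have
$$t\big(\Delta(\eta_{\alpha(\xi,\ell)},\eta_{\alpha(\zeta,\ell)})\big)=s_\ell
\quad\mbox{for all }\ell<n.$$}

\head{1.3 Definition}. {\it 1) A predictor is a function $h:T\to\mu$. We say
$\eta\in B$ evades $h$ if for every $s\in[0,1]$ there is $i<\kappa$ such that
$t(i)=s$ and $\eta(i)\ne h(\eta\rest i)$.

2) For $U\subseteq T^n$ and $\bar x\in B^n$, we say $\bar x$ runs through $U$ if
$\lan x_\ell\rest j_\ell:\ell<n\ran\in U$ for all $j_0,\ldots,j_{n-1}<\kappa$.

3) For $U\subseteq T^{n+1}$ and $\nu\in T$ let
$U_\nu=\{\bar\nu\in T^n:(\bar\nu,\nu)\in U\}$. For $\bar x\in B^n$ we define a
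predictor by
$$h_{U,\bar x}(\nu)=\min\{\gamma<\mu:\bar x\mbox{ runs through }
U_{\nu^\frown\lan\gamma\ran}\},$$
with the value $0$ if there is no such $\gamma$.}
\medskip

We allow $n=0$. The empty tuple runs through $U\subseteq T^0$ iff
$U\ne\emptyset$.

\head{1.4 Claim}. Assume that $\eta_\alpha\in B$, for $\alpha<\Lambda$, are
distinct, and
\begin{enumerate}
\item[$(*)$] for every $n<\omega$ and $U\subseteq T^{n+1}$ there is
$E_U\in[\Lambda]^{<\lambda}$ such that: if
$\beta_0<\cdots<\beta_{n-1}<\alpha<\Lambda$ and $\alpha\notin E_U$, then
$\eta_\alpha$ evades $h_{U,\lan\eta_{\beta_\ell}:\ell<n\ran}$.
\end{enumerate}
\underline{Then} $\lan\eta_\alpha:\alpha<\Lambda\ran$ is $\lambda$-splitting.

\head{Proof}. Call $(\nu,\rho)\in T^2$ an {\em $s$-fork} if, for some $i$ with
$t(i)=s$, both sequences have length $i+1$ and $\Delta(\nu,\rho)=i$. We prove by
induction on $n$:
\begin{enumerate}
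\item[$\oplus_n$] for every $U\subseteq T^n$ there is
$D_U\in[\Lambda]^{<\lambda}$ with the following property. If
$\alpha_0<\cdots<\alpha_{n-1}$ are in $\Lambda\setminus D_U$, the tuple
$\lan\eta_{\alpha_\ell}:\ell<n\ran$ runs through $U$, and
$s_0,\ldots,s_{n-1}\in[0,1]$, then there are $\bar\nu,\bar\rho\in U$ such that
$(\nu_\ell,\rho_\ell)$ is an $s_\ell$-fork for each $\ell<n$.
\end{enumerate}
For $n=0$ let $D_U=\emptyset$ and let $\bar\nu,\bar\rho$ be the empty tuple.

Assume $\oplus_n$ and let $U\subseteq T^{n+1}$. Put
$$D_U=E_U\cup\bigcup\{D_{U_\nu\cap U_\rho}:\nu,\rho\in T\}.$$
As $|T|<\lambda=\cf(\lambda)$, we have $|D_U|<\lambda$. Let
$\alpha_0<\cdots<\alpha_n$ and $s_0,\ldots,s_n$ be as in $\oplus_{n+1}$. Write
$\bar x=\lan\eta_{\alpha_\ell}:\ell<n\ran$ and $\eta=\eta_{\alpha_n}$. By $(*)$
there is $i$ such that $t(i)=s_n$ and
$\gamma:=h_{U,\bar x}(\eta\rest i)$ is different from $\eta(i)$. Let
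$$\nu=\eta\rest(i+1),\qquad\rho=(\eta\rest i)^\frown\lan\gamma\ran,$$
so $(\nu,\rho)$ is an $s_n$-fork. Now $\bar x$ runs through $U_\nu\cap U_\rho$.

[Why? It runs through $U_\nu$ because $(\bar x,\eta)$ runs through $U$. So the
set whose minimum defines $h_{U,\bar x}(\eta\rest i)$ contains $\eta(i)$. Being
non-empty, it contains $\gamma$, i.e.\ $\bar x$ runs through $U_\rho$.]

Apply $\oplus_n$ to $U_\nu\cap U_\rho$, to $\alpha_0,\ldots,\alpha_{n-1}$ and to
$s_0,\ldots,s_{n-1}$, getting $\bar\nu,\bar\rho$. Then $(\bar\nu,\nu)$ and
$(\bar\rho,\rho)$ belong to $U$ and are as required in $\oplus_{n+1}$.

Finally, let $n$, $s_\ell$, $\alpha(\xi,\ell)$ be as in 1.2, and let
$$U=\big\{\lan\eta_{\alpha(\xi,\ell)}\rest j_\ell:\ell<n\ran:
\xi<\lambda,\ j_0,\ldots,j_{n-1}<\kappa\big\}.$$
By 1.2(c), one of the sets $\{\alpha(\xi,\ell):\ell<n\}$ is disjoint from $D_U$.
The corresponding tuple of branches runs through $U$, so there are
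$\bar\nu,\bar\rho\in U$ as in $\oplus_n$. Let $\xi$ witness $\bar\nu\in U$ and
let $\zeta$ witness $\bar\rho\in U$. For each $\ell<n$ the branches
$\eta_{\alpha(\xi,\ell)}$ and $\eta_{\alpha(\zeta,\ell)}$ extend the two members
of an $s_\ell$-fork. Hence $\xi\ne\zeta$, and they are as required.\fin{1.4}

\section{From a sequence to a space $C(K)$}

In this section $\bar\eta=\lan\eta_\alpha:\alpha<\Lambda\ran$ is
$\lambda$-splitting.

\head{2.1 The construction}. For $\alpha<\Lambda$ define
$\varphi_\alpha:B\to[0,1]$ by
$$\varphi_\alpha(x)=t(\Delta(x,\eta_\alpha))\ \mbox{ for }x\ne\eta_\alpha,
\qquad\varphi_\alpha(\eta_\alpha)=0.$$
Let $G$ consist of the $\varphi_\alpha$ and of the characteristic functions
$1_{[\nu]}$ for $\nu\in T$. Let $A$ be the closed unital subalgebra of
$\ell_\infty(B)$ generated by $G$. Define $e:B\to[0,1]^G$ by
$e(x)=\lan g(x):g\in G\ran$, and let $K$ be the closure of $e[B]$.

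The map $f\mapsto f\circ e$ is an isometric embedding of the algebra $C(K)$ into
$\ell_\infty(B)$. By the Stone--Weierstrass theorem its range is $A$. So we
identify $C(K)$ with $A$ and compute all norms on $B$.

\head{2.2 Fact}. 1) For every $j<\kappa$, $\varphi_\alpha$ maps
$[\eta_\alpha\rest j]$ onto $[0,1]$.

2) Let $\alpha\ne\beta$ and $i=\Delta(\eta_\alpha,\eta_\beta)$. Then
\begin{enumerate}
\item[(a)] $\varphi_\alpha=\varphi_\beta$ outside $[\eta_\alpha\rest i]$,
\item[(b)] $\varphi_\beta$ is constantly $t(i)$ on $[\eta_\alpha\rest(i+1)]$,
\item[(c)] for each $x\in B$, either $\varphi_\alpha(x)=\varphi_\beta(x)$, or one
of these two numbers is $t(i)$.
\end{enumerate}

3) The density of $A$, and hence the weight of $K$, is $\Lambda$.

\head{Proof}. 1) Given $s$, choose $i\ge j$ with $t(i)=s$, and then $x$ with
$\Delta(x,\eta_\alpha)=i$.

2) If $x\notin[\eta_\alpha\rest i]$ then
$\Delta(x,\eta_\alpha)=\Delta(x,\eta_\beta)$, which gives (a). If
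$x\in[\eta_\alpha\rest(i+1)]$ then $\Delta(x,\eta_\beta)=i$, which gives (b). For
(c) we may assume $x\in[\eta_\alpha\rest i]$, by (a). Then $x(i)$ differs from at
least one of $\eta_\alpha(i),\eta_\beta(i)$, and the corresponding function has
the value $t(i)$ at $x$.

3) The polynomials with rational coefficients in members of $G$ are dense in
$A$, and there are at most $\Lambda$ of them. By (1) and (2)(b),
$\|\varphi_\alpha-\varphi_\beta\|\ge1/2$ for $\alpha\ne\beta$.\fin{2.2}

\head{2.3 Claim}. For every $f\in A$ and $\alpha<\Lambda$ there are $j<\kappa$
and $F\in C[0,1]$ such that $f=F\circ\varphi_\alpha$ on $[\eta_\alpha\rest j]$.

\head{Proof}. Fix $\alpha$, and let $A'$ be the set of $f\in A$ for which there
are such $j$ and $F$. We may always increase $j$, so $A'$ is a unital
subalgebra. It contains $\varphi_\alpha$. Every other member of $G$ is constant
on $[\eta_\alpha\rest j]$ for large $j$ (for $\varphi_\beta$ use 2.2(2)(b)). So
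$G\subseteq A'$, and it remains to see that $A'$ is closed.

Let $f_m\in A'$ converge to $f$. As $\kappa$ is regular and uncountable, one $j$
works for all $m<\omega$, say $f_m=F_m\circ\varphi_\alpha$ on
$[\eta_\alpha\rest j]$. By 2.2(1) we have $\|F_m-F_k\|\le\|f_m-f_k\|$. Hence the
$F_m$ converge uniformly to some $F\in C[0,1]$, and $f=F\circ\varphi_\alpha$ on
$[\eta_\alpha\rest j]$.\fin{2.3}

\head{2.4 Lemma}. Let $f_\xi\in A$ for $\xi<\lambda$, and let $\e>0$.
\underline{Then} there is a real number $r$ with $0\le r\le\sup_\xi\|f_\xi\|$
such that for every $d\in[r,2r]$ there are $\xi\ne\zeta$ with
$$d\le\|f_\xi-f_\zeta\|\le\max\{d,\e\}.$$

\head{Proof}. For each $\xi$ choose a finite $u_\xi\subseteq\Lambda$ with
$\xi\in u_\xi$, and a function $g_\xi$ with $\|f_\xi-g_\xi\|\le\e/2$ which is a
rational polynomial in the $\varphi_\alpha$ ($\alpha\in u_\xi$) and finitely many
of the $1_{[\nu]}$.

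We shall pass to subfamilies of cardinality $\lambda$ and reindex them, using
$\lambda=\cf(\lambda)>\mu\ge\cc$. By the $\Delta$-system lemma we may assume that
the $u_\xi$ form a $\Delta$-system with root $u$, and that
$$u_\xi\setminus u=\{\alpha(\xi,0)<\cdots<\alpha(\xi,n-1)\}$$
for a fixed $n$. The union of the $u_\xi$ is infinite, so $n\ge1$. Write
$\eta_{\xi,\ell}$ and $\varphi_{\xi,\ell}$ for $\eta_{\alpha(\xi,\ell)}$ and
$\varphi_{\alpha(\xi,\ell)}$. There are countably many rational polynomials and
$\mu$ finite sequences from $T$. So we may also assume
\begin{enumerate}
\item[$(*)_1$] $g_\xi=P(p_0,\ldots,p_{m-1},\varphi_{\xi,0},\ldots,
\varphi_{\xi,n-1})$, where the polynomial $P$ and the functions
$p_0,\ldots,p_{m-1}\in G$ do not depend on $\xi$.
\end{enumerate}
Apply 2.3 to $f_\xi$ and each $\alpha(\xi,\ell)$, with one $j$ for all $\ell<n$.
As $|T|<\lambda$ and $|C[0,1]|=\cc<\lambda$, we may assume that there are
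$j<\kappa$, $\nu_\ell\in T$ and $F_\ell\in C[0,1]$, not depending on $\xi$, with
\begin{enumerate}
\item[$(*)_2$] $\eta_{\xi,\ell}\rest j=\nu_\ell$, and
$f_\xi=F_\ell\circ\varphi_{\xi,\ell}$ on $[\nu_\ell]$, for all $\xi<\lambda$ and
$\ell<n$.
\end{enumerate}

The range of $F_\ell$ is a closed interval $[c_\ell-r_\ell,c_\ell+r_\ell]$. Let
$r=\max_{\ell<n}r_\ell$, and fix $k$ with $r_k=r$. By $(*)_2$ and 2.2(1), the
range of each $f_\xi$ includes an interval of length $2r$. Hence $r\le\|f_\xi\|$.

Given $d\in[r,2r]$, choose $s_\ell\in[0,1]$ such that
$$F_k(s_k)=c_k+(d-r),\qquad F_\ell(s_\ell)=c_\ell\ \mbox{ for }\ell\ne k.$$
Then
\begin{enumerate}
\item[$(*)_3$] $\max_{s\in[0,1]}|F_\ell(s)-F_\ell(s_\ell)|\le d$ for all
$\ell<n$, with equality for $\ell=k$.
\end{enumerate}
As $\bar\eta$ is $\lambda$-splitting, there are $\xi\ne\zeta$ such that
$i_\ell:=\Delta(\eta_{\xi,\ell},\eta_{\zeta,\ell})$ satisfies $t(i_\ell)=s_\ell$
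for all $\ell<n$. By $(*)_2$ we have $i_\ell\ge j$. We show that $\xi,\zeta$ are
as required. For the upper bound, let $x\in B$.

\head{Case 1}. $x\notin\bigcup_{\ell<n}[\nu_\ell]$.

By 2.2(2)(a), $\varphi_{\xi,\ell}(x)=\varphi_{\zeta,\ell}(x)$ for all $\ell<n$.
So $g_\xi(x)=g_\zeta(x)$ by $(*)_1$, and $|f_\xi(x)-f_\zeta(x)|\le\e$.

\head{Case 2}. $x\in[\nu_\ell]$ for some $\ell<n$.

By $(*)_2$,
$$f_\xi(x)-f_\zeta(x)=
F_\ell(\varphi_{\xi,\ell}(x))-F_\ell(\varphi_{\zeta,\ell}(x)).$$
By 2.2(2)(c), the two arguments of $F_\ell$ are equal or one of them is $s_\ell$.
So $|f_\xi(x)-f_\zeta(x)|\le d$ by $(*)_3$.
\medskip

For the lower bound, consider the set
$[\eta_{\xi,k}\rest(i_k+1)]\subseteq[\nu_k]$. On it $f_\zeta$ is constantly
$F_k(s_k)$, by 2.2(2)(b), while $f_\xi$ takes every value of $F_k$, by 2.2(1). So
$\|f_\xi-f_\zeta\|\ge d$ by $(*)_3$.\fin{2.4}

\head{2.5 Conclusion}. $K$ has weight $\Lambda$, and $\otimes_\lambda(C(K))$
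holds.

\head{Proof}. The weight was computed in 2.2(3). Let $f_\xi\in A$, for
$\xi<\lambda$, be distinct.

(a) Suppose $\|f_\xi\|\le1$ for all $\xi$. Use 2.4 with $\e=1$ and $d=r$. As
$r\le1$, we get $\xi\ne\zeta$ with $\|f_\xi-f_\zeta\|\le1$.

(b) Suppose $\|f_\xi-f_\zeta\|=D>0$ for all $\xi\ne\zeta$. Use 2.4 with $\e=D/2$.
The choice $d=r$ gives $D\le\max\{r,D/2\}$, so $D\le r$. The choice $d=2r$ gives
$2r\le D$. Together $2D\le D$, a contradiction.\fin{2.5}

\head{2.6 Remark}. 1) The space does not lack biorthogonal systems. For $f\in A$
and $\alpha<\Lambda$, the function $F$ of 2.3 is unique by 2.2(1). Put
$e^*_\alpha(f)=(F(1)-F(0))/2$ and $e_\alpha=2\varphi_\alpha-1$. Then
$\lan(e_\alpha,e^*_\alpha):\alpha<\Lambda\ran$ is biorthogonal and
$\|e_\alpha\|=\|e^*_\alpha\|=1$.

2) We used that the scalars are real when we found the midpoint $c_\ell$ in the
range of $F_\ell$. This is necessary. By 2.2, the complex functions
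$\exp(\pi\sqrt{-1}\,\varphi_\alpha)$ are unit vectors at mutual distances
$\ge\sqrt2$.

\section{Existence in ZFC}

We quote the following theorem of Shelah \cite[VIII, \S1]{Shg}, in the form
stated in \cite[4.12A, 5.5A]{Sh620}. For functions on $\kappa$, $g<^*g'$ means
that $g(i)<g'(i)$ for all large enough $i<\kappa$.

\head{3.1 Theorem}. {\it Let $\mu$ be strong limit,
$\aleph_0<\kappa=\cf(\mu)<\mu$, and $\mu<\theta=\cf(\theta)\le2^\mu$. Then there
is an increasing sequence $\lan\lambda_i:i<\kappa\ran$ of regular cardinals with
limit $\mu$ such that $(\prod_{i<\kappa}\lambda_i,<^*)$ has an increasing cofinal
sequence of length $\theta$.}
\medskip

For such $\mu$ and $\kappa$ we have $\mu^{<\kappa}=\mu$, because every member of
${}^{\kappa>}\mu$ is bounded in $\mu$. So if in addition $\kappa\ge\cc$, we can
fix $T,B,t$ as in 1.1(a)--(c).

\head{3.2 Claim}. Assume $\mu$ is strong limit and
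$\cc\le\kappa=\cf(\mu)<\mu$. \underline{Then}
\begin{enumerate}
\item[$\boxtimes$] for every set $H$ of fewer than $2^\mu$ predictors, some
$\eta\in B$ evades all the members of $H$.
\end{enumerate}

\head{Proof}. Let $\theta=(|H|+\mu)^+$, so $\mu<\theta\le2^\mu$. Let
$\lan\lambda_i:i<\kappa\ran$ be as in 3.1. A product of fewer than $\kappa$
cardinals below $\mu$ is below $\mu$. Also, the conclusion of 3.1 is preserved
when we pass to a subsequence of length $\kappa$. So we may assume that
$\big|\prod_{j<i}\lambda_j\big|<\lambda_i$ for all $i<\kappa$.

For $h\in H$ and $i<\kappa$ let
$$g_h(i)=\sup\Big\{h(\nu):\nu\in\prod_{j<i}\lambda_j\mbox{ and }
h(\nu)<\lambda_i\Big\}.$$
As $\lambda_i$ is regular, $g_h(i)<\lambda_i$. As $|H|<\theta=\cf(\theta)$, there
is $\eta\in\prod_{i<\kappa}\lambda_i$ with $g_h<^*\eta$ for all $h\in H$.

Fix $h\in H$. For every large enough $i$, either
$h(\eta\rest i)\ge\lambda_i>\eta(i)$, or $h(\eta\rest i)\le g_h(i)<\eta(i)$. In
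both cases $\eta(i)\ne h(\eta\rest i)$. Every value of $t$ is taken unboundedly
often, so $\eta$ evades $h$.\fin{3.2}

\head{3.3 Claim}. Assume 1.1(a)--(c) and $\boxtimes$, and let
$\lambda=\Lambda=\cf(2^\mu)$. \underline{Then} 1.1(d) holds and there is a
$\lambda$-splitting sequence of length $\lambda$.

\head{Proof}. By K\"onig's theorem $\lambda>\mu$. The family
${\cal U}=\bigcup_{n<\omega}{\cal P}(T^{n+1})$ has cardinality $2^\mu$. Write it
as an increasing union $\bigcup_{\alpha<\lambda}{\cal U}_\alpha$ with
$|{\cal U}_\alpha|<2^\mu$. We choose $\eta_\alpha\in B$ by induction on
$\alpha<\lambda$, so that it evades the following predictors:
\begin{enumerate}
\item[(i)] $h_{U,\lan\eta_{\beta_\ell}:\ell<n\ran}$, where $n<\omega$,
$U\in{\cal U}_\alpha$, $U\subseteq T^{n+1}$ and
$\beta_0<\cdots<\beta_{n-1}<\alpha$,
\item[(ii)] $\nu\mapsto\eta_\beta(\mbox{length}(\nu))$, where $\beta<\alpha$.
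\end{enumerate}
There are at most $|{\cal U}_\alpha|+|\alpha|+\aleph_0<2^\mu$ of them, so this is
possible by $\boxtimes$.

By (ii) the $\eta_\alpha$ are distinct. If $U\in{\cal U}_\gamma$, then by (i) the
set $E_U=\gamma$ is as required in $(*)$ of 1.4. So 1.4 applies.\fin{3.3}

\head{3.4 Conclusion}. Theorem 0.2(1) holds.

\head{Proof}. Let $\kappa=\cf(\mu)$. By 3.2 and 3.3 there is a
$\lambda$-splitting sequence of length $\lambda=\cf(2^\mu)$. Apply 2.5.\fin{3.4}

\section{Smaller weights and larger gaps}

\head{4.1 Claim}. Theorem 0.2(2) holds.

\head{Proof}. Let $\kappa=\kappa^{<\kappa}>\aleph_0$ and $2^\kappa=\kappa^+$.
Then $\kappa$ is regular and $\kappa\ge\cc$, so we may take $\mu=\kappa$ in 1.1.
Given predictors $h_j$ for $j<\kappa$, choose by induction on $i<\kappa$
$$\eta(i)\in\kappa\setminus\{h_j(\eta\rest i):j\le i\}.$$
Then $\eta$ evades every $h_j$. This proves $\boxtimes$, so 3.3 and 2.5 apply
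with $\lambda=\kappa^+$.

Under GCH this covers the successors of uncountable regular cardinals. If $\mu$
is singular and $\cf(\mu)>\aleph_0$, then under GCH $\mu$ is strong limit,
$\cf(\mu)\ge\cc$ and $\cf(2^\mu)=\mu^+$. So 3.4 applies.\fin{4.1}

\head{4.2 Claim}. Theorem 0.2(3) holds.

\head{Proof}. Assume CH in $V$. Take $\kappa=\mu=\aleph_1$ and
$\lambda=\aleph_2$, and fix $t\in V$. Force with the countable partial functions
from $\Lambda\times\omega_1$ to $\omega_1$. This forcing is countably closed and,
by CH, has the $\aleph_2$-c.c. So it preserves cardinals and changes neither
$[0,1]$ nor $T$, and 1.1 holds in the extension. Let
$\eta_\alpha:\omega_1\to\omega_1$ be the $\alpha$-th generic function. These
functions are distinct. We check $(*)$ of 1.4.

Let $U\subseteq T^{n+1}$ belong to the extension. By the chain condition there is
$E_U\subseteq\Lambda$ in $V$ with $|E_U|\le\aleph_1$ and
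$U\in V[\lan\eta_\beta:\beta\in E_U\ran]$. Let
$\beta_0<\cdots<\beta_{n-1}<\alpha$ with $\alpha\notin E_U$. Then
$h=h_{U,\lan\eta_{\beta_\ell}:\ell<n\ran}$ belongs to
$V'=V[\lan\eta_\beta:\beta\ne\alpha\ran]$, and $\eta_\alpha$ is generic over $V'$
for the tree $T$. For each $s\in[0,1]$ the set
$$\{\nu\in T:\mbox{for some }i<\mbox{length}(\nu),\ t(i)=s\mbox{ and }
\nu(i)\ne h(\nu\rest i)\}$$
belongs to $V'$ and is dense in $T$. So $\eta_\alpha$ evades $h$. Now apply 1.4
and 2.5.\fin{4.2}

\head{4.3 Question}. 1) Does ZFC prove that there is a counterexample to 0.1 of
weight $\cc^+$?

2) Can there be a counterexample of weight $\mu^+$, where $\mu$ is a strong limit
singular cardinal of cofinality $\aleph_0$? The proof of 2.3 uses that the tree
has height of uncountable cofinality.

\end{document}
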